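\documentclass[aps,prd,reprint,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Imag}{\mathrm{Im}}
\newcommand{\uH}{\underline{H}}
\begin{document}

\title{A Non-Decoupling Strong CP Phase and a Bound on the Neutron \\ Electric Dipole Moment from P and CP Breaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the left-right symmetric model with $P$, softly broken $CP$ and a vectorlike quark family of mass $M$, the strong $CP$ phase has been thought to vanish as $(v_R/M)^2$ when $M$ exceeds the parity breaking scale $v_R$. We show that it does not. A finite two-loop diagram generates the $P$ even, $CP$ odd quartic coupling of the Higgs potential and leaves a $\bar\theta$ that is independent of $M$. We compute its coefficient in closed form by two methods. For textures in which every off-diagonal Yukawa coupling involves the second family, and the heavy family mixes with the first, we prove that the Jarlskog invariant bounds this term from below. At two-loop order this gives $|\bar\theta|\geq 2.5\times10^{-11}/\alpha_3$, or $|d_n|\geq 3.7\times10^{-27}/\alpha_3$ $e\,$cm, for $M\gg v_R$, where $\alpha_3$ is a Higgs quartic coupling. The earlier bounds go to zero in this region. The parity-based Nelson-Barr version of the model is excluded unless it is tuned. We also obtain the one-loop $\bar\theta$ for all mass ratios. It vanishes identically for a realistic texture with a maximal $CP$ phase, so the known one-loop estimates are not strict bounds.
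\end{abstract}

\maketitle

\section{Introduction}

The electric dipole moment (EDM) of the neutron satisfies $|d_n|<1.8\times10^{-26}\,e\,$cm~\cite{Abel}, and the n2EDM experiment is designed to reach $10^{-27}\,e\,$cm~\cite{n2EDM}. With the lattice value $|d_n|\simeq1.5\times10^{-16}|\bar\theta|\,e\,$cm~\cite{Liang}, the present limit is $|\bar\theta|\lesssim10^{-10}$, although the CKM phase is of order one. An axion~\cite{PQ} would explain this by relaxing $\bar\theta$. Solutions based on $CP$~\cite{NB} or $P$~\cite{Parity} instead leave a calculable remainder, which EDM searches can test.

Kuchimanchi~\cite{K10} showed that $P$ and $CP$ together solve the problem in the left-right model with a Higgs bidoublet, provided a vectorlike quark family of mass $M$ is added. In Ref.~\cite{K12} he surveyed Yukawa textures and estimated the one-loop lower bounds
\begin{equation}
\bar\theta\gtrsim10^{-11}\,\ell,\qquad \bar\theta\gtrsim10^{-13}\,\ell
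\label{eq:old}
\end{equation}
for a maximal and for a general $CP$ phase. Here $\ell=\ln(M_H/M)$ if $M$ is below the mass $M_H\sim v_R$ of the second Higgs doublet, and $\ell=(M_H/M)^2$ if it is above. The same damping appears in Ref.~\cite{K14}. The most recent analysis~\cite{K23} relies on it to rescue a Nelson-Barr form of the model, for which it finds $\bar\theta\sim10^{-9}(v_R/M)^2$ at two loops.

The argument for the damping is that the theory below $M$ is still parity symmetric, so that the heavy quarks can affect $\bar\theta$ only through operators of dimension six. However, that theory has one scalar coupling of dimension four that is even under $P$ and odd under $CP$, the quartic coupling $\Imag\,\alpha_2$. It gives $\bar\theta$ at tree level once parity breaks~\cite{MN}, and leptonic phases are known to renormalize it~\cite{K14}. No symmetry protects it below $M$.

In this work we show that the heavy quarks generate $\Imag\,\alpha_2$ at two loops, with no suppression by $M$. The resulting $\bar\theta$ is given in Eq.~(\ref{eq:main}). It depends on the heavy family through a single $CP$ odd invariant $I$. For a class of textures that can fit the quark data exactly, we prove that $|I|$ has a lower bound made of quark masses and CKM parameters. This gives a bound on $d_n$ with no damping factor, and for $\alpha_3\leq1$ it is stronger than Eq.~(\ref{eq:old}) with $\ell=1$. Like the earlier bounds it needs an assumption about flavor, and we show that no bound holds through this order without one.

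Finite corrections to $\bar\theta$ that survive decoupling are familiar from soft $CP$ breaking~\cite{Soft}, from Nelson-Barr models~\cite{VV}, and from left-right models without a bidoublet~\cite{dVDP,Hisano}. To our knowledge the contribution found here has not been identified before.

Section~\ref{sec:model} sets up the model, and section~\ref{sec:loops} contains the one-loop and two-loop calculations. The bounds are derived in section~\ref{sec:bounds}. Sections~\ref{sec:comments} and~\ref{sec:conclusions} give comments and conclusions, and the appendix checks the two-loop coefficient.

\section{Left-Right Model with P and Softly Broken CP}
\label{sec:model}

\subsection{Fields and couplings}

The gauge group is $SU(3)_c\times SU(2)_L\times SU(2)_R\times U(1)_{B-L}$, with $g_L=g_R=g$. The quarks $Q_{iL}$ ($i=1,\dots,4$) and $Q'_R$ are $SU(2)_L$ doublets, and their parity partners $Q_{iR}$ and $Q'_L$ are $SU(2)_R$ doublets. The scalars are the triplets $\Delta_{L,R}$ and one bidoublet $\phi$, with $\phi\to\phi^\dagger$ under $P$ and $\tilde\phi=\tau_2\phi^*\tau_2$. The relation to the two-bidoublet model of Ref.~\cite{K12} is explained in section~\ref{sec:comments}. The quark couplings are~\cite{K10}
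\begin{align}
-\mathcal L={}&\bar Q_L(\underline h\phi+\underline{\tilde h}\tilde\phi)Q_R+\bar Q'_L(h'\phi^\dagger+\tilde h'\tilde\phi^\dagger)Q'_R\nonumber\\
&+M_i\bar Q_{iL}Q'_R+M_i^*\bar Q'_LQ_{iR}+h.c.
\end{align}
An underline denotes the symmetry basis. $CP$ is broken only by the masses $M_i$. All dimensionless couplings, including those of the leptons, are real, and $\underline h,\underline{\tilde h}$ are symmetric.

With $\tau\equiv\Tr\,\tilde\phi^\dagger\phi$, the terms of the potential~\cite{DGKO} that we need are
\begin{align}
V\supset{}&\alpha_3\Tr(\phi^\dagger\phi\,\Delta_R\Delta_R^\dagger+\phi\phi^\dagger\Delta_L\Delta_L^\dagger)\nonumber\\
&+\left[(\alpha_2|\Delta_R|^2+\alpha_2^*|\Delta_L|^2)\,\tau+h.c.\right],
\label{eq:pot}
\end{align}
where $|\Delta|^2=\Tr\,\Delta^\dagger\Delta$. Parity sends $\tau\to\tau^*$ and allows a complex $\alpha_2$, while $CP$ makes it real. We normalize $\langle|\Delta_R|^2\rangle=v_R^2$.

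Write the columns of $\phi$ as $(\tilde\Phi_1,\Phi_2)$, with $\tilde\Phi=i\tau_2\Phi^*$, so that $\tau=2\Phi_1^\dagger\Phi_2$. The light doublet $\Phi$, with $\langle\Phi^0\rangle=v$, and the heavy doublet $\Phi'$ are defined by $\Phi_1=\Phi\cos\beta-\Phi'\sin\beta$ and $\Phi_2=\Phi\sin\beta+\Phi'\cos\beta$. We take $\cos2\beta>0$. The mass of $\Phi'$ is
\begin{equation}
M_H^2=\alpha_3v_R^2/\cos2\beta .
\label{eq:MH}
\end{equation}
The light doublet has Yukawa matrices $H_u=h\cos\beta+\tilde h\sin\beta$ and $H_d=h\sin\beta+\tilde h\cos\beta$, and $h'_{u,d}$ are formed from $h',\tilde h'$ in the same way. The heavy doublet couples through
\begin{equation}
\frac{H_d-H_u\sin2\beta}{\cos2\beta},\qquad \frac{H_u-H_d\sin2\beta}{\cos2\beta}
\label{eq:heavyY}
\end{equation}
in the up and down sectors respectively.

Let $M_i=Mn_i$, with $n$ a unit vector. In the physical basis, where $n$ is the fourth basis vector, the mass matrices for $q=u,d$ are
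\begin{equation}
M_q=\begin{pmatrix} vY_q& vb_q&0\\ vb_q^\dagger& vh^q_{44}&M\\ 0&M&vh'_q\end{pmatrix}.
\label{eq:Mq}
\end{equation}
The Hermitian $3\times3$ blocks $Y_q$ are the standard model Yukawa matrices, and the three-vectors $b_q$ couple the light and heavy quarks. Since $M_q$ is Hermitian, $\bar\theta$ vanishes at tree level (we take the branch $\bar\theta=0$ rather than $\pi$). The invariant that will control the two-loop result is
\begin{equation}
I\equiv\Imag(b_u^\dagger b_d)=\Imag(n^\dagger\uH_u\uH_d\,n).
\label{eq:I}
\end{equation}

\subsection{A sum rule}

A real rotation and a common rephasing of $Q'_{L,R}$ bring $n$ to the form
\begin{equation}
n=(se^{i\delta},0,0,c),\qquad w=(c,0,0,-se^{-i\delta}),
\end{equation}
where $s^2+c^2=1$, and $w$ is the light state in the 1-4 plane. One can always arrange $\delta=\pi/2$, by choosing the overall phase so that the real and imaginary parts of $n$ are orthogonal. A maximal phase therefore has content only together with a texture.

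Take $w$ and families 2 and 3 as the light basis. For $a,a'=2,3$ we have $Y_{aa'}=\uH_{aa'}$ and
\begin{align}
Y_{1a}&=c\uH_{1a}-se^{i\delta}\uH_{4a},\qquad b_a=se^{i\delta}\uH_{1a}+c\uH_{4a},\nonumber\\
Y_{11}&=c^2\uH_{11}+s^2\uH_{44}-2sc\cos\delta\,\uH_{14},\nonumber\\
b_1&=sc\,e^{i\delta}(\uH_{11}-\uH_{44})+(c^2-s^2e^{2i\delta})\uH_{14}.
\label{eq:map}
\end{align}
For $\delta=\pi/2$ and $sc\neq0$ these equations can be solved for a real $\uH$, given any complex $b_1$ and any Hermitian $Y$ whose 2-3 block is real. Any two Hermitian $2\times2$ matrices can be made real together. Hence, for the measured $Y_u$ and $Y_d$, the direction $w$ in light flavor space and the numbers $b_{u1},b_{d1}$ are free.

The matrix $nn^\dagger+ww^\dagger$ is real, so $I=-\Imag(w^\dagger\uH_u\uH_dw)$. Separating the light and heavy intermediate states gives
\begin{equation}
I=-\Imag(w^\dagger Y_uY_d\,w)+\Imag(b_{u1}^*b_{d1}).
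\label{eq:sum}
\end{equation}

\section{Radiative Corrections to the Strong CP Phase}
\label{sec:loops}

We use Euclidean momenta, write $\int_k=\int d^4k/(2\pi)^4$, and neglect $v^2$ compared with $M^2$, $M_H^2$ and $v_R^2$.

\subsection{One loop, for all mass ratios}

With $r=M_H^2/M^2$, the one-loop phase is
\begin{align}
16\pi^2\bar\theta_1={}&f_1(r)\,\Imag(b_u^\dagger Y_u^{-1}Y_db_d)\nonumber\\
&+f_2(r)\,(h^d_{44}+h'_d)\,\Imag(b_u^\dagger Y_u^{-1}b_d)\nonumber\\
&+(u\leftrightarrow d),
\label{eq:oneloop}
\end{align}
where
\begin{equation}
f_1=\frac{r\ln r}{r-1},\qquad f_2=\frac{r\,(r\ln r-r+1)}{(r-1)^2}.
\end{equation}
This supplies the coefficients, the mass dependence and the $h'$ term for the estimate of Refs.~\cite{K10,K12}, whose cancellation argument we follow.

At $v=0$ the heavy quark two-point functions are real at all momenta. There is thus no separate heavy quark contribution of the kind studied in Ref.~\cite{Hisano}, and $\bar\theta_1=\sum_q\Imag\,\Tr(Y_q^{-1}\delta Y_q)$. Eliminating the heavy states from Eq.~(\ref{eq:Mq}) gives, for light indices $i,j$,
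\begin{equation}
\delta Y_{ij}=\frac{\delta M_{ij}}{v}-\frac{\delta M_{i5}\,b_j^*+b_i\,\delta M_{5j}}{M}.
\label{eq:schur}
\end{equation}

Hermitian corrections and wave function factors give no phase. The neutral scalars couple through matrices that are Hermitian or $i$ times Hermitian, so they give Hermitian corrections. Gauge bosons give $\delta Y_q\propto Y_q$. This leaves, in Feynman gauge, the charged Goldstone boson and the charged component of $\Phi'$.

These two fields are an orthogonal rotation of $\Phi_{1,2}^+$. If they had equal masses their sum would be proportional to $AFB+BFA$, which is Hermitian. Here $A=\mathrm{diag}(\tilde h,-h')$, $B=\mathrm{diag}(h,-\tilde h')$ and $F=M_d(k^2+M_d^2)^{-1}$. Up to Hermitian terms, therefore,
\begin{equation}
\delta M_u=\int_k\frac{M_H^2}{k^2(k^2+M_H^2)}
\begin{pmatrix}H_d&\\&\!\!-h'_u\end{pmatrix}F\begin{pmatrix}H_u&\\&\!\!-h'_d\end{pmatrix}.
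\label{eq:dM}
\end{equation}
With $E=k^2+M^2$, the entries needed to first order in $v$ are
\begin{gather}
F_{ij}=v(Y_d)_{ij}/k^2,\quad F_{i4}=vb_{di}/E,\quad F_{i5}=0,\nonumber\\
F_{44}=v(k^2h^d_{44}-M^2h'_d)/E^2,\quad F_{45}=M/E.
\end{gather}
On inserting these in Eq.~(\ref{eq:schur}), the terms $Y_d^2Y_u$, $b_db_d^\dagger Y_u$ and $b_ub_u^\dagger$ have real traces with $Y_u^{-1}$. The remaining terms are
\begin{equation}
\frac{Y_db_db_u^\dagger}{E}+\frac{k^2(h^d_{44}+h'_d)\,b_db_u^\dagger}{E^2}.
\end{equation}
Integrating $1/E$ and $k^2/E^2$ with the weight in Eq.~(\ref{eq:dM}) gives $f_1/16\pi^2$ and $f_2/16\pi^2$. This establishes Eq.~(\ref{eq:oneloop}). Both functions vanish as $r\to0$, so the one-loop phase does decouple.

\subsection{Two loops: the CP odd quartic coupling}
\label{sec:twoloop}

We now take $M\gg v_R$ and show that the minimal left-right model that remains below $M$ has
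\begin{equation}
\Imag\,\alpha_2=\frac{36\,g^4}{(16\pi^2)^2}\,\frac{I}{\cos2\beta}.
\label{eq:alpha2}
\end{equation}
By Eq.~(\ref{eq:pot}), we need the coefficient of $|\Delta_R|^2\,\Imag\,\tau$ in the effective potential.

\emph{Which diagrams contribute.} $CP$ violation requires a quark loop, and the triplets do not couple to quarks, so there is no one-loop term. At two loops the diagrams with a quark loop sum to $\frac12\int_k\Tr(\Pi D)$. Here $\Pi$ is the one-loop quark polarization in a constant background $\phi$, and $D$ is the boson propagator in the background $\phi,\Delta_R$. In Landau gauge $D$ does not mix scalars and vectors.

At $\phi=0$ the polarization conserves $CP$, because parity makes all two-point functions of $\phi$ real. Both $\phi$ legs must then come from $\Pi$, and both $\Delta_R$ legs from $D$. Only the $SU(2)_R$ singlet part of $\Delta_R\Delta_R^\dagger$ is relevant, since $\tau$ is a singlet. There are four possibilities for $D$:
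\begin{itemize}
\item For scalars, $|\Delta_R|^2$ multiplies the fluctuations of $\Tr\,\phi^\dagger\phi$ or $\mathrm{Re}\,\tau$. These are parity even, as is the quark loop, so the result is even under $\phi\to\phi^\dagger$ and does not contain $\Imag\,\tau$.
\item For the $B-L$ boson the same argument applies.
\item The mixing of $W_R$ with the $B-L$ boson is a triplet.
\item For $W_R$ the propagator distinguishes left from right.
\end{itemize}
Only the last can contribute.

\emph{Flavor structure.} Let $\Sigma=h\phi+\tilde h\tilde\phi$ in the physical basis. At second order in $\Sigma$ the loop contains one $SU(2)_R$ doublet $\psi$ and one $SU(2)_L$ doublet $\chi$. If both are light, the coefficient of $\tau$ is a trace of two Hermitian matrices. If both are heavy, it is a product of real couplings. Neither case gives $\Imag\,\tau$.

There remain case A, with $\psi$ heavy and $\chi$ light, and case B, with $\psi$ light and $\chi$ heavy. Their weights are $X_A=\sum_i\Tr\,\Sigma_{i4}^\dagger\Sigma_{i4}$ and $X_B=\sum_i\Tr\,\Sigma_{4i}^\dagger\Sigma_{4i}$, summed over light $i$. The sum $X_A+X_B$ is parity even, and
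\begin{equation}
X_A-X_B=4\,\Imag\Big(\sum_ih_{i4}^*\tilde h_{i4}\Big)\Imag\,\tau=\frac{4I\,\Imag\,\tau}{\cos2\beta}.
\label{eq:X}
\end{equation}
Let $\Pi_A$ and $\Pi_B$ be the transverse polarizations for an abelian vector boson coupled to $\psi$ with unit charge, per unit $|\mu|^2$, where $\mu\bar\chi_L\psi_R$ is a small mixing mass. Since $\{T^a,T^b\}=\delta^{ab}/2$, the part of the $W_R$ polarization that contains $\Imag\,\tau$ is
\begin{equation}
\Pi^{ab}=\frac{g^2N_c}{8}\,\delta^{ab}(X_A-X_B)(\Pi_A-\Pi_B).
\label{eq:Piab}
\end{equation}

\emph{The polarizations.} Denote by $\Pi_{LL}(m_1,m_2)$ and $\Pi_{LR}(m_1,m_2)$ the polarizations of chiral currents between fermions of masses $m_1,m_2$. For equal masses they combine into the QED result,
\begin{align}
\Pi_V(m)&=2\Pi_{LL}(m,m)+2\Pi_{LR}(m,m)\nonumber\\
&=\frac{k^2}{2\pi^2}\int_0^1\!dx\,x(1-x)\ln\frac{\Lambda^2}{m^2+x(1-x)k^2}.
\end{align}
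We diagonalize the masses to first order in $\epsilon=|\mu|^2/M^2$.

In case A the heavy state has squared mass $M^2(1+\epsilon)$, right-handed coupling $1$ and left-handed coupling $1-\epsilon$. There is also a heavy-light coupling of size $\sqrt\epsilon$. In case B the light state has coupling $1-\epsilon$, with the same heavy-light coupling. Thus
\begin{align}
M^2\Pi_A&=M^2\frac{\partial\Pi_V(M)}{\partial M^2}-\Pi_V(M)+2\Pi_{LL}(M,0),\nonumber\\
M^2\Pi_B&=-\Pi_V(0)+2\Pi_{LL}(M,0).
\end{align}
The heavy-light loop and the cutoff cancel in the difference. With $z=M^2/[x(1-x)k^2]$,
\begin{equation}
\Pi_A-\Pi_B=\frac{1}{2\pi^2}\int_0^1\!dx\left[\frac{\ln(1+z)}{z}-\frac{1}{1+z}\right].
\label{eq:diff}
\end{equation}
The difference is built from $\Pi_V$ alone, so the corresponding tensor is transverse. It is positive, and it vanishes at both small and large $k$. The square bracket equals $-z\,\frac{d}{dz}\big[\ln(1+z)/z\big]$, and therefore
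\begin{equation}
\int_0^\infty\frac{dk^2}{k^2}\,(\Pi_A-\Pi_B)=\frac{1}{2\pi^2}.
\label{eq:int}
\end{equation}
The integral is dominated by $k\sim M$, and its value does not depend on $M$. This is why the effect does not decouple.

\emph{Closing the loop.} The three transverse modes give $V=\frac32\int_k\Pi^{ab}D^{ba}$, where $D^{ab}=\delta^{ab}/k^2-m^2_{ab}/k^4+\cdots$. The first term cancels against $W_L$, for which A and B are exchanged. The $W_R$ mass matrix has trace $4g^2|\Delta_R|^2$. Using Eqs.~(\ref{eq:Piab}) and~(\ref{eq:int}) with $N_c=3$,
\begin{align}
V&=-\frac32\cdot\frac{3g^2}{8}(X_A-X_B)\cdot\frac{4g^2|\Delta_R|^2}{16\pi^2}\cdot\frac{1}{2\pi^2}\nonumber\\
&=-\frac{18g^4}{(16\pi^2)^2}(X_A-X_B)\,|\Delta_R|^2 .
\label{eq:V}
\end{align}
Equation~(\ref{eq:pot}) contains $-2\,\Imag\,\alpha_2\,|\Delta_R|^2\,\Imag\,\tau$. Comparing the two with Eq.~(\ref{eq:X}) gives Eq.~(\ref{eq:alpha2}). The corrections are of order $v_R^2/M^2$, up to logarithms.

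\subsection{The phase that survives decoupling}

After parity breaking the potential contains $M_H^2|\Phi'|^2-4v_R^2\,\Imag\,\alpha_2\,\Imag(\Phi^\dagger\Phi')$. Hence $\langle\Phi'^0\rangle=i\eta v$, with $\eta=2v_R^2\,\Imag\,\alpha_2/M_H^2$. This adds the couplings~(\ref{eq:heavyY}) to $H_u$ and $H_d$ with coefficients $-i\eta$ and $+i\eta$. The phase of the light quark determinant is then $\eta T/\cos2\beta=2T\,\Imag\,\alpha_2/\alpha_3$, where
\begin{equation}
T=\Tr(Y_d^{-1}Y_u-Y_u^{-1}Y_d)=\sum_{ij}|V_{ij}|^2\Big(\frac{y_{u_i}}{y_{d_j}}-\frac{y_{d_j}}{y_{u_i}}\Big)
\end{equation}
and the eigenvalues $y$ carry signs. This tree-level step is known~\cite{MN,Tello}. Combining it with Eq.~(\ref{eq:alpha2}) gives our main result for $M\gg v_R$,
\begin{equation}
\bar\theta_2=\frac{72\,g^4}{(16\pi^2)^2}\,\frac{T\,I}{\alpha_3\cos2\beta}.
\label{eq:main}
\end{equation}

For numerical values we use rounded couplings at $10^{12}$~GeV~\cite{HZ,PDG}:
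\begin{gather}
|y_{u,c,t}|=3.2\times10^{-6},\ 1.6\times10^{-3},\ 0.49,\nonumber\\
|y_{d,s,b}|=7.1\times10^{-6},\ 1.4\times10^{-4},\ 6.9\times10^{-3},\nonumber\\
|V_{us}|=0.225,\quad |V_{cb}|=0.046,\quad |V_{ub}|=0.0041,\nonumber\\
|V_{td}|=0.0095,\quad J=3.8\times10^{-5},\quad g=0.55.
\end{gather}
The $tb$ term of $T$ has magnitude $70.9$. The $cd$, $cs$, $ts$, $td$, $us$ and $ud$ terms have magnitudes $11.4$, $10.7$, $7.1$, $6.2$, $2.2$ and $1.7$, and the rest total less than $0.1$. For every choice of signs, therefore,
\begin{equation}
|\bar\theta_2|=2.6\times10^{-4}\,\frac{|T\,I|}{\alpha_3\cos2\beta},\qquad 31<|T|<111.
\label{eq:num}
\end{equation}
The factor $T$ makes up for the second loop, so the coefficient of $I$ is at least as large as $1/16\pi^2$ when $\alpha_3\leq1$.

\section{Bounds on the Neutron EDM}
\label{sec:bounds}

\subsection{General flavor structure}

Through this order there is no lower bound that holds everywhere in parameter space. In Eq.~(\ref{eq:map}), take $\delta=\pi/2$, let $w$ be an eigenvector of $Y_u$, and set $b_{u1}=0$. Then $\uH^u_{1a}=\uH^u_{4a}=0$, and so $b_u=0$. Both $\bar\theta_1$ and $\bar\theta_2$ vanish, while the quark masses and the CKM matrix keep their measured values.

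The allowed region around such zeros is small. By Eqs.~(\ref{eq:num}) and~(\ref{eq:sum}), the limit $|\bar\theta|<10^{-10}$ confines $w^\dagger Kw$, with $K=[Y_u,Y_d]/2i$, to an interval of length $2.5\times10^{-8}\alpha_3$ at fixed $b_{u1},b_{d1}$. For $w$ uniform on the unit sphere, $w^\dagger Kw$ has a triangular distribution. Its height is 2 divided by the spread of the eigenvalues of $K$, and this spread is close to $|y_ty_bV_{cb}|\simeq1.5\times10^{-4}$. For $M\gg v_R$, all but a fraction $4\times10^{-4}\alpha_3$ of the directions $w$ are therefore excluded. A viable model needs flavor structure.

\subsection{A lower bound from the Jarlskog invariant}
\label{sec:floor}

Suppose that the heavy family mixes with the first family, and that every off-diagonal Yukawa coupling involves the second:
\begin{equation}
M_2=M_3=0,\qquad \uH^q_{13}=\uH^q_{14}=\uH^q_{34}=0.
\label{eq:class}
\end{equation}
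The other fourteen entries of $\uH_{u,d}$, the couplings $h'_q$, the angle $s$ and the phase $\delta$ are arbitrary. We prove that
\begin{equation}
|I|\geq I_{\min}\equiv\frac{4\,|J\,\mathcal D_u\mathcal D_d|}{3\,\Gamma}.
\label{eq:floor}
\end{equation}
Here $\mathcal D_u=(y_t-y_c)(y_t-y_u)(y_c-y_u)$, $\mathcal D_d$ is defined likewise, and
\begin{equation}
\Gamma=\Tr\,\hat Y_u^2\;\Tr\,\hat Y_d^2-(\Tr\,\hat Y_u\hat Y_d)^2,
\end{equation}
where a hat denotes the traceless part. The right side of Eq.~(\ref{eq:floor}) contains only quark masses, their signs and CKM parameters. The proof assumes no hierarchy.

By Eq.~(\ref{eq:map}), $(Y_q)_{13}=0$ and $p_q\equiv(Y_q)_{23}$ is real. The numbers $b_{u1}$ and $b_{d1}$ are real multiples of $e^{i\delta}$. With $a_q\equiv(Y_q)_{12}$, the sum rule~(\ref{eq:sum}) becomes $I=\Imag(a_u^*a_d)$.

Define $N=p_dY_u-p_uY_d$. It has $N_{13}=N_{23}=0$, so one eigenvalue is $\nu_3=N_{33}$. Call the other two $\nu_1$ and $\nu_2$. The anti-Hermitian matrix $C=[Y_u,Y_d]$ has entries
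\begin{gather}
C_{11}=-C_{22}=-2iI,\qquad C_{33}=0,\nonumber\\
C_{13}=N_{12},\qquad C_{23}=N_{22}-N_{33},\nonumber\\
C_{12}=a_d(Y^u_{11}-Y^u_{22})-a_u(Y^d_{11}-Y^d_{22}).
\end{gather}
It follows that $\Imag(C_{12}N_{12}^*)=I(N_{11}-N_{22})$, and expanding the determinant gives
\begin{align}
\det C&=-2iI\left[(N_{11}-N_{33})(N_{22}-N_{33})-|N_{12}|^2\right]\nonumber\\
&=-2iI\,(\nu_1-\nu_3)(\nu_2-\nu_3).
\end{align}
Jarlskog's identity~\cite{Jarlskog} is $|\det C|=2|J\mathcal D_u\mathcal D_d|$. Thus
\begin{equation}
|I|\,|(\nu_1-\nu_3)(\nu_2-\nu_3)|=|J\mathcal D_u\mathcal D_d|,
\label{eq:exact}
\end{equation}
and $I$ cannot vanish when the CKM matrix violates $CP$.

It remains to bound the eigenvalues. Use the inner product $\Tr(AB)$ on traceless Hermitian matrices. Let $Z$ be the matrix whose only nonzero entries are $Z_{23}=Z_{32}=\frac12$, so that $\Tr\,Z^2=\frac12$ and $p_q=\Tr(Z\hat Y_q)$. Then
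\begin{equation}
\hat N=\Tr(Z\hat Y_d)\,\hat Y_u-\Tr(Z\hat Y_u)\,\hat Y_d .
\end{equation}
This is the projection of $Z$ on the plane of $\hat Y_u$ and $\hat Y_d$, turned through a right angle and multiplied by $\sqrt\Gamma$. Hence $\Tr\,\hat N^2\leq\Gamma/2$. With $x=\nu_1+\nu_2-2\nu_3$ and $x'=\nu_1-\nu_2$,
\begin{equation}
\Tr\,\hat N^2=\frac{x^2}{6}+\frac{x'^2}{2},\quad(\nu_1-\nu_3)(\nu_2-\nu_3)=\frac{x^2-x'^2}{4}.
\end{equation}
The last expression is at most $\frac32\Tr\,\hat N^2\leq\frac34\Gamma$ in magnitude. Together with Eq.~(\ref{eq:exact}), this proves Eq.~(\ref{eq:floor}).

For the observed hierarchical masses,
\begin{equation}
I_{\min}\simeq\frac{|y_cy_sJ|}{1-|V_{tb}|^2+y_s^2/4y_b^2}=3.8\times10^{-9}.
\end{equation}
The corrections depend on the signs and are below $10\%$. They come mainly from $y_d/y_s$ and $y_s/y_b$. Taking $I_{\min}>3.3\times10^{-9}$ in Eq.~(\ref{eq:num}), we obtain for $M\gg v_R$
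\begin{equation}
|\bar\theta_2|\geq\frac{2.5\times10^{-11}}{\alpha_3},\qquad|d_n|\geq\frac{3.7\times10^{-27}}{\alpha_3}\,e\,\mathrm{cm}.
\label{eq:bound}
\end{equation}
The present limit already requires $\alpha_3\gtrsim0.2$ for these textures. A null result at $10^{-27}\,e\,$cm would require $\alpha_3\gtrsim4$.

\subsection{Maximal CP with no one-loop phase}
\label{sec:texture}

Consider the following member of the class~(\ref{eq:class}), where each $\times$ is an arbitrary real entry of a symmetric matrix:
\begin{equation}
\uH_u=\begin{pmatrix}0&0&0&0\\0&\times&0&\times\\0&0&\times&0\\0&\times&0&\times\end{pmatrix},\quad
\uH_d=\begin{pmatrix}\times&\times&0&0\\\times&\times&\times&0\\0&\times&\times&0\\0&0&0&0\end{pmatrix}.
\label{eq:tex}
\end{equation}
With $\delta$ free it reproduces any quark masses and any CKM matrix. To see this, take the top quark as the third basis vector. Rotate and rephase the first two so that $Y_d$ is real with $(Y_d)_{13}=0$. The only remaining phase is that of $(Y_u)_{12}$, and it fixes $\delta$.

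The first column of $\uH_u$ and the fourth column of $\uH_d$ vanish. In the physical basis these conditions read
\begin{equation}
b_u=-\frac cs\,e^{i\delta}\,Y_uw,\qquad b_d=\frac sc\,e^{i\delta}\,Y_dw .
\end{equation}
Then $b_u^\dagger Y_u^{-1}Y_db_d=-w^\dagger Y_d^2w$ and $b_u^\dagger Y_u^{-1}b_d=-w^\dagger Y_dw$ are real, and so are their partners under $u\leftrightarrow d$. Thus $\bar\theta_1=0$ for all $r$, $s$ and $\delta$. The values in Eq.~(\ref{eq:old}), and the one-loop irreducible term of Ref.~\cite{K23}, describe the textures examined there but are not general lower bounds.

Now set $\delta=\pi/2$. It is well known that vanishing 1-3 entries and an imaginary 1-2 entry give a nearly right unitarity triangle~\cite{Right}; see Ref.~\cite{AFHM} for a recent study. Here $V_{td}$ and $V_{tb}$ are real, so the angle $\alpha$ follows from the phase of $V_{ub}/V_{ud}$. Let $t_u\simeq|V_{ub}/V_{cb}|$ and $t_d\simeq|V_{td}/V_{ts}|$ be the tangents of the 1-2 rotation angles. To first order in the small terms,
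\begin{equation}
\alpha\simeq\frac\pi2-t_ut_d\pm\left|\frac{y_s}{y_b}\right|\frac{t_d}{t_u(1+t_d^2)}\simeq91.5^\circ\ \text{or}\ 86.3^\circ,
\end{equation}
according to the sign of $y_s/y_b$. The global fit gives about $91.6^\circ\pm1.5^\circ$~\cite{PDG}, so the first solution agrees with the data.

For this texture $N=p_dY_u$, and Eq.~(\ref{eq:exact}) gives $|I|\simeq|y_cy_sJ|/|V_{cb}|^2\simeq4\times10^{-9}$. The inequality~(\ref{eq:floor}) is therefore close to saturated. For small $\beta$ and $M\gg v_R$ we find
\begin{equation}
|\bar\theta|\simeq(0.3\ \text{to}\ 1.2)\times10^{-10}/\alpha_3 .
\label{eq:pred}
\end{equation}
The range comes from the discrete signs in $T$. No continuous parameter of the heavy family enters.

\subsection{The Nelson-Barr form}

Reference~\cite{K23} imposes $\uH^q_{i4}=0$ for all $i$. Then $b_q=-Y_q\xi$, with the same vector $\xi$ in both sectors. Equation~(\ref{eq:oneloop}) vanishes, as it should for this form.

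The invariant $I$ does not vanish. Up to factors of order one, Eq.~(\ref{eq:I}) gives $|I|\sim|y_ty_bV_{cb}\,\Imag(n_2^*n_3)|$. The benchmark of that reference has $|M_{2,3}/M_4|\sim0.5$ and a phase of order one, for which
\begin{equation}
|\bar\theta_2|\sim5\times10^{-7}/\alpha_3 .
\end{equation}
This exceeds the experimental limit by more than three orders of magnitude, and raising $M$ does not reduce it. The model survives only if $I$ is tuned to be small.

\section{Few Comments}
\label{sec:comments}

\begin{enumerate}
\item The maximal phase of Ref.~\cite{K12} comes from a second bidoublet $\phi_a$ and a softly broken $Z_2$. After a rephasing of the first family, all couplings of that model are real and $M_1$ is imaginary. If $\phi_a$ is heavier than $M$, integrating it out gives the model of section~\ref{sec:model} with $\delta=\pi/2$, and our results apply. If it is lighter, Eq.~(\ref{eq:V}) holds with $\Sigma$ summed over both bidoublets. It then generates the operator $i\,\Tr(\phi_a^\dagger\phi_s)(|\Delta_R|^2-|\Delta_L|^2)+h.c.$, which the $Z_2$ was meant to forbid. That case has further $CP$ odd operators, which we have not computed.

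\item Equation~(\ref{eq:alpha2}) is a matching condition at the scale $M$. Running down to $v_R$ rescales $\Imag\,\alpha_2$. The one-loop additive term of Ref.~\cite{K14} is absent because the lepton couplings are real. We have not resummed the logarithms of $M/v_R$, and for a large hierarchy they will change the number in Eq.~(\ref{eq:bound}). Three-loop matching is also omitted.

\item The light quarks contribute to $\bar\theta$ through the CKM phase alone, and we only estimate this effect. It vanishes at one loop, by Eq.~(\ref{eq:oneloop}) with $b_q=0$. At two loops the only non-real traces are $\Tr(Y_d^{-1}Y_uY_d^2Y_u^2)$, $\Tr(Y_d^{-1}Y_uY_dY_u^3)$, their conjugates, and those with $u\leftrightarrow d$. Counting charges under $\phi\to e^{i\omega}\phi$ shows that these two structures need one and two powers of $\sin2\beta$ respectively. With coefficients of order one they give less than $10^{-12}$ for $\tan\beta\lesssim m_b/m_t$, well below Eq.~(\ref{eq:bound}).

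\item The zeros in Eq.~(\ref{eq:class}) are assumed at the scale $M$, and we have not derived them from a symmetry. Other textures can have $I=0$. An example is the one used in Ref.~\cite{K12} to obtain $10^{-11}$, which has diagonal $\uH_u$ and $\uH^d_{14}=0$.

\item At finite $M/v_R$, the factor $1/k^2$ in Eq.~(\ref{eq:int}) becomes $1/(k^2+m^2)$, where $m$ is the $W_R$ or $Z'$ mass. Since Eq.~(\ref{eq:diff}) is positive, this term decreases monotonically as $M$ is lowered, and it disappears for $M\ll v_R$. We claim no lower bound in that region.
\end{enumerate}

\section{Concluding Remarks}
\label{sec:conclusions}

Restoring parity below the scale of $CP$ breaking does not screen the strong $CP$ phase from the heavy quarks. They generate a parity even quartic coupling, which becomes a phase in the quark masses when parity breaks. Our results are:

\begin{itemize}
\item \textbf{For all $M/M_H$:} the one-loop phase is given by Eq.~(\ref{eq:oneloop}). It can vanish identically with a realistic CKM matrix and a maximal $CP$ phase.
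\item \textbf{For $M\gg v_R$ and any flavor structure:} the two-loop phase~(\ref{eq:main}) does not decouple. It excludes generic couplings, including the untuned Nelson-Barr form.
\item \textbf{For $M\gg v_R$ and the textures~(\ref{eq:class}):} the Jarlskog invariant forces $|\bar\theta_2|\geq2.5\times10^{-11}/\alpha_3$, with no factor of $(M_H/M)^2$.
\end{itemize}

The region $M\gg v_R$ had appeared to be beyond the reach of EDM experiments. For these textures and $\alpha_3\lesssim1$, it lies within the design sensitivity of n2EDM.

\appendix
\section{Check of the Two-Loop Coefficient}

We rederive Eq.~(\ref{eq:int}) without diagonalizing the masses, and with the integrations in the opposite order. Set $M=1$. Integrating out $\chi$ adds $|\mu|^2\zeta(p)\,i\gamma\cdot p\,P_R$ to the kinetic operator of $\psi$, whose mass is $m$. Case A has $\zeta=1/p^2$ and $m=1$. Case B has $\zeta=1/(p^2+1)$ and $m=0$.

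Insert this once in the vacuum polarization and contract the Lorentz indices. With $q=p+k$, the result per unit $|\mu|^2$ is
\begin{equation}
\Pi^{\nu\nu}=4\int_p\zeta(p)\,\frac{2(p^2-m^2)\,p\cdot q+8m^2p^2}{(p^2+m^2)^2(q^2+m^2)}.
\end{equation}
The difference between A and B converges, so four dimensions may be used.

Multiply by $1/(k^2+\lambda^2)^2$ and integrate over $k$ first. Let $t=p^2$ and $L_m=\ln(1+t/m^2)$. As $\lambda\to0$, the integrals of $1/(q^2+m^2)$ and $p\cdot q/(q^2+m^2)$ are $G_1/16\pi^2$ and $G_2/16\pi^2$, where
\begin{align}
G_1&=\frac{1}{t+m^2}\left[\ln\frac{t+m^2}{\lambda^2}-\frac{m^2}{t}L_m\right],\nonumber\\
G_2&=tG_1-1+\frac{m^2}{t}L_m .
\end{align}
In the difference between A and B, the coefficient of $\ln\lambda^2$ is proportional to $\int_0^\infty dt\,(t-1)/(1+t)^3=0$. With $L=\ln(1+t)$, the remainder is
\begin{align}
\int_k\frac{\Pi_A^{\nu\nu}-\Pi_B^{\nu\nu}}{k^4}={}&\frac{8}{(16\pi^2)^2}\int_0^\infty\!dt\,\bigg[\frac{L-\ln t}{1+t}-\frac{4L}{(1+t)^3}\nonumber\\
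&+\frac{2+2L}{(1+t)^2}-\frac{L}{t(1+t)}\bigg].
\end{align}
The four terms integrate to $\pi^2/6$, $-1$, $4$ and $-\pi^2/6$, so the result is $24/(16\pi^2)^2$. The trace of a transverse tensor is three times its coefficient. Equation~(\ref{eq:int}) therefore predicts $3\cdot(1/16\pi^2)\cdot(1/2\pi^2)=24/(16\pi^2)^2$, in agreement.

\end{document}
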